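\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{genthm}{Generation Theorem}
\newtheorem*{simthm}{Simple Case}
\newtheorem*{corethm}{2-Generated Core Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\oo}{^\circ}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Qq}{\mathbb Q}

\title[A generation theorem without inductive hypotheses]
{A generation theorem for groups of finite Morley rank without inductive hypotheses}
\author{Claude}
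\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a four-group $E$ act definably on a connected group $G$ of finite Morley rank with no unipotent 2-subgroup. We show that the connected centralizers of the involutions of $E$ generate $G$, except precisely when $E$ acts as an inner four-group on a quotient of $G$ with a strongly embedded subgroup. For simple groups this removes both the $L^*$ hypothesis and the condition on the 2-rank from a theorem of Burdges and Cherlin. We also obtain an analogue of Aschbacher's theorem on proper 2-generated cores.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Groups of finite Morley rank}

The Algebraicity Conjecture of Cherlin and Zilber predicts that infinite simple groups of finite Morley rank are algebraic. It holds in the presence of a nontrivial unipotent 2-subgroup \cite{ABC}. The other groups are said to have \emph{$2^\perp$ type}. A Sylow 2-subgroup is then a finite extension of a 2-torus, and the type is \emph{odd} or \emph{degenerate} according as this torus is nontrivial or trivial.

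Most of the theory in odd type is inductive. In a \emph{$K^*$-group} all proper infinite definable simple sections are algebraic. In an \emph{$L^*$-group} they may also be degenerate. The terms $K$-group and $L$-group are used when the condition covers the improper section too. Our purpose is to carry out the first step of that theory, the analysis of the uniqueness cases, with no assumption on sections.

\subsection*{Uniqueness cases}

Three kinds of subgroup are involved.
\begin{enumerate}
\item For a four-group $E$ acting definably on $G$, put
$$\Gamma_E=\Gamma_E(G)=\gen{C_G\oo(e):e\in E^\#}.$$
\item For a Sylow 2-subgroup $S$, the \emph{weak 2-generated core} $\Gamma^0_{S,2}$ is the definable hull of the normalizers of those four-subgroups of $S$ which lie in an elementary abelian subgroup of $S$ of order 8.
\item A proper definable subgroup $M$ is \emph{strongly embedded} if it has involutions, while $M\cap M^g$ has none for $g\notin M$.
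\end{enumerate}

For connected groups of $2^\perp$ type, the equality $\Gamma_E=G$ was proved by Borovik for $K$-groups of odd type \cite{Bo}, by Borovik, Burdges and Cherlin in degenerate type \cite{BBC}, and by Burdges and Cherlin for $L$-groups \cite{BC08}. The main results of \cite{BC08} for the prime 2, which extend \cite{BBN}, concern a simple $L^*$-group of odd type and 2-rank at least three. If $E\le G$ and $\Gamma_E<G$, then $N(\Gamma_E)$ is strongly embedded; and in the $K^*$ case this is impossible, by \cite{BCJ}. Later work in this direction retains the $L^*$ hypothesis and adds a restriction on automorphisms of degenerate sections \cite{BC22}; see the survey \cite{Ch24}.

Our main result has no inductive hypothesis and no condition on the 2-rank. The group need not be simple, and the action need not be inner.

\begin{genthm}
Let $G$ be a connected group of finite Morley rank and $2^\perp$ type, and $E$ a four-group acting definably on $G$. Then the following are equivalent.
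\begin{enumerate}
\item $\Gamma_E<G$.
\item There is an $E$-invariant definable normal subgroup $N$ such that $G/N$ has a strongly embedded subgroup, and $E$ acts on $G/N$ as a four-subgroup of $G/N$ acts by conjugation.
\end{enumerate}
\end{genthm}

\begin{simthm}
If moreover $G$ is simple and $\Gamma_E<G$, then $E$ acts by inner automorphisms and $N(\Gamma_E)$ is strongly embedded in $G$.
\end{simthm}

For the 2-generated core one more configuration appears. It imitates the Janko group $J_1$, which plays the same role in Aschbacher's theorem for finite groups \cite{As74}.

\begin{corethm}
Let $G$ be a simple group of finite Morley rank and odd type, of 2-rank at least three, with $\Gamma^0_{S,2}<G$. Then one of the following holds.
\begin{enumerate}
\item The normalizer of $(\Gamma^0_{S,2})\oo$ is strongly embedded.
\item $S$ is a 2-torus of Pr\"ufer rank three, $N(S)/C(S)$ is the Frobenius group of order $21$, and the connected centralizer of an involution has a quotient of Pr\"ufer 2-rank two with a strongly embedded subgroup.
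\end{enumerate}
\end{corethm}

\subsection*{The exceptional case}

Strong embedding is restrictive enough to give generation outright in many cases.

\begin{introcor}
Let $G$ be a simple group of finite Morley rank and odd type. Then $\Gamma_E=G$ for every four-group $E$ acting definably on $G$, under any one of the following conditions.
\begin{enumerate}
\item The Pr\"ufer 2-rank is one.
\item There are two nonconjugate involutions, or some involution has a disconnected centralizer.
\item The Pr\"ufer 2-rank is at least four, and either the Sylow 2-subgroups are disconnected or $G$ has no unipotent torsion.
\item $G$ is a $K^*$-group.
\end{enumerate}
\end{introcor}

One would like to have $\Gamma_E=G$ always. We do not prove this. By the Generation Theorem it is \emph{equivalent} to the statement that a connected group of odd type with a strongly embedded subgroup has 2-rank one. That analogue of Bender's theorem \cite{Be} remains open even for $L^*$-groups. We also do not treat the odd primes considered in \cite{BC08}.

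\subsection*{Contents}

The argument of \cite{BC08} replaces one four-group by another commuting with it, and this requires generation in all proper subgroups. Here a centralizer may fail to be generated. We show that it then has a quotient with a strongly embedded subgroup, and that this quotient extends to a quotient of $G$. The point of view, involutions with a unique fixed point, comes from the finite theory \cite{Be,As73,Ho}. The replacement device is borrowed from \cite{BC08}, and the black box argument for connectedness from \cite{BBC}.

Section 1 contains background and some lemmas on Weyl groups. Section 2 treats small Pr\"ufer rank, and Section 3 groups with a strongly embedded subgroup. The main step is Theorem \ref{axes} in Section 4. In Section 5 we show that it applies to $\Gamma_E$, and deduce the results stated above.

\section{Preliminaries}

All definable groups below have finite Morley rank and $2^\perp$ type, and connected subgroups are understood to be definable. The ambient structure may be taken saturated. We use the basic theory in \cite{BN} freely, including Zilber's indecomposability theorem and the Frattini argument. We write $\rk$ for Morley rank, $d(X)$ for the definable hull of $X$, and $I(H)$ for the set of involutions of $H$.

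A \emph{torus} is a divisible abelian 2-group, and its \emph{rank} is its Pr\"ufer rank. A subgroup of a torus is \emph{toral}. For toral $A$, put $\Omega(A)=\{a\in A:a^2=1\}$. Throughout, $G$ is connected, $T$ is a maximal torus of $G$, $n$ is its rank, and $\Omega=\Omega(T)$.

\subsection{Semisimple torsion}

\begin{fact}[{\cite[Chapters 6, 10]{BN}, \cite{PW}}]\label{sylow}
Sylow 2-subgroups are conjugate, are finite extensions of maximal tori, and map onto the Sylow 2-subgroups of definable quotients. Maximal tori are conjugate under the connected component. For a torus $A$, the group $N(A)/C(A)$ is finite. The group $N(T)$ controls fusion in $T$.
\end{fact}

Hence a finite 2-group acting definably on a group normalizes a maximal torus, which may be chosen to contain a given invariant torus.

\begin{fact}[{\cite[Theorems 1, 5]{BBC}}]\label{degenerate}
If $T=1$, then $G$ has no involutions, and $\Gamma_E=G$ for every four-group $E$ acting definably on $G$.
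\end{fact}

\begin{fact}[{\cite[Theorem 3 and its corollary]{BC09}, \cite[Theorem 1]{AB}}]\label{torality}
Every 2-element $x$ of $G$ is toral, and lies in every maximal torus of $C_G(x)$. The centralizer in $G$ of a torus is connected.
\end{fact}

In particular the 2-elements of $C(T)$ lie in $T$.

\begin{fact}[{\cite[\S10.1]{BN}}]\label{dihedral}
Let $i,j$ be involutions. The abelian group $d(ij)$ is inverted by both. Either it contains an involution, which then commutes with $i$ and $j$, or it is uniquely 2-divisible and the square root of $ij$ in it conjugates $i$ to $j$.
\end{fact}

\begin{lemma}\label{quotient}
\begin{enumerate}
\item In any definable group, the 2-subgroups of a given finite order fall into finitely many conjugacy classes.
\item Let $B$ be a finite 2-group acting definably on $G$, or a toral subgroup of $G$. If $N$ is a $B$-invariant definable normal subgroup, then $C_{G/N}\oo(B)=C_G\oo(B)N/N$.
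\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a Sylow 2-subgroup with maximal torus $R$, a finite subgroup is determined up to conjugacy by its intersection $R_1$ with $R$, its image $P$ modulo $R$, and a class in the finite group $H^1(P,R/R_1)$.

(2) By the chain condition on centralizers we may take $B$ finite. Work in $G\rtimes B$. The connected preimage $K$ of $C_{G/N}(B)$ normalizes $NB$. By (1) and connectedness it stabilizes the $N$-class of $B$. So $K\le N\cdot N_G(B)$, and $N_G\oo(B)=C_G\oo(B)$.
\end{proof}

Let $E=\{1,i,j,k\}$. A connected abelian group is 2-divisible, so the identity
$$2=(1+i)+(1+j)+(1+k)-(1+i)(1+j)$$
shows that it is generated by the connected centralizers of $i,j,k$. Thus $\Gamma_E(G)$ contains $Z\oo(G)$ and every $E$-invariant torus. By Lemma \ref{quotient}, it is the connected preimage of $\Gamma_E(G/Z(G))$. If $Z(G)$ is finite then $G/Z(G)$ is centerless. So in inductions on Morley rank we shall be able to assume $Z(G)=1$.

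The next lemma is the black box argument of \cite[\S5]{BBC}.

\begin{lemma}\label{blackbox}
Let $z\in I(G)$. If $d(zz^g)$ has no involution for generic $g\in G$, then $C(z)$ is connected.
\end{lemma}

\begin{proof}
For generic $g$, the square root of $zz^g$ in $d(zz^g)$ is definable over $z$ and $z^g$. Write it as $f(z^g)$ with $f$ definable, and put $\zeta(g)=gf(z^g)^{-1}$. The set of $g$ with $\zeta(g)\in C(z)$ is generic, and $\zeta(cg)=c\zeta(g)$ for $c\in C(z)$. The preimages of the cosets of $C\oo(z)$ are disjoint translates of one another, so there is only one coset.
\end{proof}

\subsection{Weyl groups}

Put $W=W(G)=N(T)/C(T)$. This finite group acts faithfully on $T$, and on the associated vector space $\Qq_2^n$. Its kernel on $\Omega$ is a 2-group. If $Q\le W$ has odd order, then $T=C_T(Q)\times[T,Q]$. For a connected subgroup $H\ge T$ we regard $W(H)$ as a subgroup of $W$. We write $W_A$ for the pointwise stabilizer of $A\subseteq T$. When $A$ is a subtorus, $W_A=W(C(A))$.

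A \emph{reflection} is an element $s\in W$ whose \emph{coroot} $[T,s]$ has rank one. It has order two, and we write $h(s)$ for the involution of its coroot. Let $W_0$ be the normal subgroup generated by the reflections. Factoring out $Z(G)$ changes neither $W$ nor its set of reflections.

\begin{fact}[\cite{CE}]\label{CE}
The irreducible finite reflection groups over $\Qq_2$ are the irreducible Weyl groups of Lie theory and the group $G_{24}$, which has rank $3$, order $336$, and $21$ reflections.
\end{fact}

\begin{fact}[\cite{FT,Hu}]\label{huppert}
A subgroup of $\GL_m(2)$ of odd order which is transitive on the nonzero vectors is conjugate to a subgroup of $\Gamma\mathrm L_1(2^m)$.
\end{fact}

\begin{lemma}\label{reflections}
The index $|W:W_0|$ is odd.
\end{lemma}

\begin{proof}
Use induction on $\rk G$, and assume $Z(G)=1$. A 2-element of $W$ lifts to a 2-element $s\in N(T)$. Let $T'$ be a maximal torus of $C(s)$ normalized by $C_\Omega(s)$. Then $s\in T'$. If every involution of $C_\Omega(s)$ inverts $T'$, then $|C_\Omega(s)|\le2$ and $s^2=1$. In that case $n\le2$, and $s$ acts trivially or as a reflection.

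Otherwise some $z\in C_\Omega(s)^\#$ centralizes a nontrivial subtorus $R$ of $T'$. Put $K=C\oo(z)$. Then $s$ normalizes a maximal torus of $K$ containing $R$. So for some $c\in K$ we have $R^c\le T$ and $s^c\in N(T)$. By induction in $C(R^c)$, the element $s^c$ maps into $W_0$. Also $s^{-1}s^c\in N_K(T)$, and the image of $W(K)$ in $W/W_0$ has odd order by induction. So $s$ maps into $W_0$.
\end{proof}

\begin{definition}
A subgroup $A\le T$ is \emph{cotransitive} if $T/A$ has rank at least two and $W_A$ is transitive on the involutions of $T/A$. We then put $L_A=[T,W_A]$.
\end{definition}

\begin{lemma}\label{split}
Let $A$ be cotransitive and $L=L_A$.
\begin{enumerate}
\item $T=A\times L$. In particular $A$ is a torus, and $A=C_T(W_A)$.
\item A $W_A$-invariant subtorus either lies in $A$ or contains $L$.
\item If $|W_A|$ is even, then the reflections of $W_A$ generate a group of type $A_2$, $G_2$ or $G_{24}$, which is irreducible on $L$ and transitive on $\Omega(L)^\#$.
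\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $T/A$, and $Q$ a Sylow subgroup of $W_A$ for a prime dividing $2^r-1$. Then $Q$ fixes no involution of $T/A$, so $T=A\times[T,Q]$. The torus $L$ has rank at most $r$ and contains $[T,Q]$, which proves (1). If an invariant subtorus $B$ is not in $A$, then $B\cap L=[B,Q]$ is a nontrivial torus. By transitivity it contains $\Omega(L)$, which proves (2).

For (3), Lemma \ref{reflections} in $C(A)$ gives a reflection. Every involution of $L$ is $h(s)$ for the same number of reflections $s\in W_A$, so $2^r-1$ divides the number of reflections. The coroots of the irreducible components generate subtori whose ranks add up to at most $r$, and which together cover $\Omega(L)$. So there is a single component, of rank $r$. The types $A_r$, $B_r$, $D_r$ have $r(r+1)/2$, $r^2$, $r(r-1)$ reflections. The types $G_2,F_4,E_6,E_7,E_8,G_{24}$ have $6,24,36,63,120,21$. Only $A_2$, $G_2$, $G_{24}$ meet the divisibility condition, and each contains an element of order $2^r-1$.
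\end{proof}

\begin{lemma}\label{nested}
Let $B<A$ be cotransitive. Then $B$ has corank $3$, and $W$ contains a Frobenius group $F$ of order $21$ with $C_T(F)=B$ and $C_T(g)=A$ for some $g\in F$ of order $3$.
\end{lemma}

\begin{proof}
Let $m>r\ge2$ be the coranks of $B$ and $A$. If $|W_B|$ is even, then $m=3$ by Lemma \ref{split}. If it is odd, apply Fact \ref{huppert} to $\Omega(L_B)$. As $W_A$ fixes an involution of $L_B$, it is conjugate to a group of field automorphisms, of some order $s\ge3$. Then $r=m-m/s\ge2m/3$ and $2^r-1\le s\le m$, so again $m=3$.

Take $g\in W_A$ of order $3$, so that $C_T(g)=A$. The image of $W_B$ in $\GL_3(2)$ has order divisible by $21$, so it has a Frobenius subgroup of order $21$ containing the image of $g$. Let $F$ be a Hall $\{3,7\}$-subgroup of its preimage, containing $g$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $A,B$ be nontrivial cotransitive subtori normalized by $W_0$, with $A\cap B=1$. Suppose that $W$ is intransitive on $\Omega^\#$. Then $T=A\times B$, both factors are $W$-invariant, $L_A=B$ and $L_B=A$.
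\end{lemma}

\begin{proof}
We first show
\begin{equation}\label{swap}
\Omega(L_A)=\Omega(B),\qquad \Omega(L_B)=\Omega(A).
\end{equation}

Suppose that $|W|$ is even. A reflection normalizes $A,L_A,B,L_B$, and its coroot does not lie in both $A$ and $B$. By symmetry assume that it lies in $L_A$. Let $R$ be the reflection subgroup of $W_A$. By Lemma \ref{split}, $C_T(R)=A$, and $L_A$ lies in $B$ or in $L_B$. In the latter case $R$ would centralize $B$, contrary to $A\cap B=1$. So $L_A=B$. Then $R$ centralizes $L_B$, whence $L_B=A$.

Suppose that $|W|$ is odd. Write $R_1,R_2,V_1,V_2$ for $\Omega(A)$, $\Omega(B)$, $\Omega(L_A)$, $\Omega(L_B)$, and put $W'=\gen{W_A,W_B}$. As $W'$ fixes no involution, $\Omega=V_1V_2$. If $V_1\le R_2$, then $V_1$ is $W'$-invariant. An invariant complement must be $R_1$ and must contain $V_2$, and \eqref{swap} follows by counting. The case $V_2\le R_1$ is symmetric.

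Otherwise, every coset of $V_1$ or $V_2$ has a point outside $R_1\cup R_2$. The points of a coset of $V_j$ outside $R_j$ lie in one $W'$-orbit, which we call the colour of the coset. Every orbit on $\Omega^\#$ occurs as a colour for both $j=1$ and $j=2$. The number of orbits is odd, hence at least three, and we merge colours until exactly three remain. There are $N_j=|R_j|\ge3$ cosets of $V_j$. At most $(N_1-2)(N_2-2)+2$ pairs of a $V_1$-coset and a $V_2$-coset have the same colour. The cosets in each other pair meet, and only inside $R_1\cup R_2$. Thus
$$2N_1+2N_2-6\le N_1+N_2-1,$$
which is impossible. This proves \eqref{swap}.

So $\gen{W_A,W_B}$ has three orbits on $\Omega^\#$, namely $\Omega(A)^\#$, $\Omega(B)^\#$ and the rest. Each has odd length. A Sylow 2-subgroup of $W$ lies in $W_0$, so it fixes a point in each. Hence every $W$-orbit on $\Omega^\#$ has odd length, and these three sets are the $W$-orbits.

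If $|W|$ is even, then $R$ is generated by the reflections $s$ with $h(s)\in B$. So $R$ is normal, and $A=C_T(R)$ and $B=[T,R]$ are invariant. If $|W|$ is odd, then $A$ is the fixed torus of the normal subgroup $C_W(\Omega(A))$, and similarly for $B$. In either case Lemma \ref{split}(2) finishes the proof.
\end{proof}

\section{Generation in small Pr\"ufer rank}

When $Z(G)=1$ we identify $G$ with its group of inner automorphisms. Call $(G,E)$ \emph{critical} if $Z(G)=1$, the four-group $E$ acts faithfully, and every proper connected $E$-invariant subgroup lies in $\Gamma_E$. In that case
\begin{equation}\label{replace}
\Gamma_{E'}\le\Gamma_E
\end{equation}
for every four-group $E'$ of definable automorphisms commuting with $E$.

\begin{lemma}\label{outer}
Let $(G,E)$ be critical, with $n\le2$ and $E=\gen{z,f}$, where $z\in G$ and $f\notin G$. If $E$ is a maximal elementary abelian subgroup of $\hat G=G\gen f$, then $\Gamma_E=G$.
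\end{lemma}

\begin{proof}
Suppose $\Delta=\Gamma_E<G$, and put $M=N_{\hat G}(\Delta)$. If $E^g\le M$, then $\Delta\le\Gamma_{E^g}=\Delta^g$, so $g\in M$. Thus $M$ contains the normalizer of each of its subgroups containing $E$. Take $z\in T$. As $n\le2$, the group $W_z$ is a 2-group, and hence so is $C_{\hat G}(z)/C\oo(z)$. Therefore $C\oo(z)E$ is subnormal in $C_{\hat G}(z)$, and $C_{\hat G}(z)\le M$.

By maximality of $E$, the groups $C_G(f)$ and $C_G(fz)$ have 2-rank one. In each, all involutions are conjugate to $z$. Any $z'\in z^G$ commutes with an involution of $C_{\hat G}(f)$ by Fact \ref{dihedral}, and that involution is conjugate under $C_G(f)$ to $f$, $z$ or $fz$. So one of the sets
$$I(C_G(f)),\qquad (z^G\cap C(z))^{C\oo(f)},\qquad I(C_G(fz))^{C\oo(f)}$$
is generic in $z^G$. We claim that $z^G\cap M$ is generic in $z^G$.

The first set is a finite union of conjugates of $z^{C\oo(f)}\subseteq\Delta$. The second lies in $M$. For the third, let $y\in(fz)^{C\oo(f)}$ and $z'\in I(C_G(y))$. Then $fz'=y\cdot(fy)z'$, and $d((fy)z')$ has no involution since $C_G(y)$ has 2-rank one. So $y$ is the only involution in $d(fz')$, and the sets $I(C_G(y))$ are pairwise disjoint. Each meets $z^{C\oo(fz)C\oo(f)}\subseteq\Delta$ in a subset of full rank. The claim follows.

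The intersection $N$ of the $G$-conjugates of $M\cap G$ is a finite intersection, and $z^G$ has Morley degree one. So $z\in N$. Lemma \ref{quotient} gives $G=NC\oo(z)\le M$, so $\Delta$ is normal. As $z\in\Delta$, the same lemma gives $G=\Delta C\oo(z)=\Delta$, a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
If $n\le1$, then $\Gamma_E=G$ for every four-group $E$ acting definably on $G$.
\end{proposition}

\begin{proof}
By induction and Fact \ref{degenerate} we may assume that $n=1$, that $E$ is faithful, and that $G$ is critical for every four-group of definable automorphisms. Take $T$ invariant under $E$, with involution $z$. By \eqref{replace} we may assume $E=\gen{z,f}$. If $f\notin G$, then either Lemma \ref{outer} applies, or $E$ lies in an elementary abelian subgroup of $G\gen f$ of order 8. Such a subgroup meets $G$ in a four-group. So by \eqref{replace} we may assume $f\in G$.

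Now $f$ inverts $T$, and $f\in\Delta=\Gamma_E$ by torality. So $C(z)\le C\oo(z)\gen f\le\Delta$, and all involutions of $\Delta$ are conjugate in $\Delta$. If $d(zz^g)$ contains an involution $y$, then $y\in\Delta$ and $z^g\in C(y)\le\Delta$, whence $g\in\Delta$. So if $\Delta<G$, Lemma \ref{blackbox} shows that $C(z)$ is connected. Then $E$ is toral, contrary to $n=1$.
\end{proof}

\section{Strongly embedded subgroups}

\begin{definition}
A connected subgroup $\Delta\le G$ is \emph{large} if it contains $C(T_0)$ for every subtorus $T_0\le T$ of corank at most one.
\end{definition}

This does not depend on the choice of the maximal torus $T$ inside $\Delta$.

\begin{lemma}\label{fixed}
Let $\Delta$ be large. Then $W_0\le W(\Delta)$, and $N(\Delta)/\Delta$ is finite of odd order. Suppose also that $N(T)$ normalizes $\Delta$. Let $X$ be the right coset space of $N(\Delta)$, with base point $p$. Then every 2-subgroup fixes a point of $X$, and $\Fix(u)=p^{C\oo(u)}$ for $u\in\Omega^\#$.
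\end{lemma}

\begin{proof}
A reflection centralizes a subtorus of corank one, so $W_0\le W(\Delta)$. By the Frattini argument $N(\Delta)/\Delta$ is a section of $W/W_0$.

If $N(T)\le N(\Delta)$, then $N(\Delta)$ contains a Sylow 2-subgroup, and $p$ is the only fixed point of $T$. If $u$ fixes $p^g$, then $u\in\Delta^g$, so $u$ lies in a maximal torus of $\Delta^g$. This torus is $T^c$ for some $c\in C\oo(u)$, and $p^g=p^c$.
\end{proof}

\begin{definition}
The pair $(G,\Delta)$ is a \emph{Bender pair} if $n\ge2$ and $\Delta$ is a proper connected subgroup containing $C\oo(u)$ for all $u\in\Omega^\#$.
\end{definition}

\begin{lemma}\label{bender}
Let $(G,\Delta)$ be a Bender pair, and $X$ the coset space of $N(\Delta)$. Then $N(T)\le N(\Delta)$, and every involution $z$ fixes exactly one point $\pi(z)$ of $X$. Thus $N(\Delta)$ is strongly embedded. All involutions are conjugate, $W$ is transitive on $\Omega^\#$, and centralizers of involutions are connected. The kernel of the action on $X$ lies in $\Delta$.
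\end{lemma}

\begin{proof}
First take $\Delta=\Delta_1=\gen{C\oo(u):u\in\Omega^\#}$. This is large and normalized by $N(T)$, so Lemma \ref{fixed} gives the unique fixed points. If $\pi(z)\ne\pi(z')$, then no involution commutes with both $z$ and $z'$, so they are conjugate under $d(zz')$. This gives the conjugacy of involutions, and Lemma \ref{blackbox} gives the connectedness.

If $\Delta>\Delta_1$, then $\Delta$ moves the base point in the action just considered, so all its involutions are conjugate in $\Delta$. Hence $N(T)\le C(u)\Delta=\Delta$, and Lemma \ref{fixed} applies to $\Delta$ as well.

Finally, the connected component of the kernel lies in $\Delta$. Modulo this component the kernel is finite, hence central, so it lies in the image of $C(T)\le\Delta$.
\end{proof}

\begin{lemma}\label{inner}
Let $(G,\Delta)$ be a Bender pair with $G$ faithful on $X$. Let $\gen e$ be a group of order two acting definably on $G$, normalizing $\Delta$, with $C_G\oo(e)\le\Delta$. Then $e$ acts on $G$ and on $X$ as some involution of $G$ does.
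\end{lemma}

\begin{proof}
The group $G\rtimes\gen e$ acts on $X$. Let $y\in Ge$ be an involution. We record two properties.

\smallskip
(a) \emph{$X$ is the union of $\Fix(y)$ and the sets $\Fix(yv)$ for $v\in I(C_G(y))$.}

For $z\in I(G)$, some involution $y'$ commutes with $y$ and $z$, and it fixes $\pi(z)$. If $y'\in G$, then $y$ fixes $\pi(y')=\pi(z)$. Otherwise $y'$ is $y$ or some $yv$.

\smallskip
(b) \emph{If $y$ has at least two fixed points, then $C_G(y)$ is transitive on $\Fix(y)$ and on $I(C_G(y))$.}

If $y$ fixes $q$, then it normalizes a maximal torus fixing $q$, so $q=\pi(z)$ for some $z\in I(C_G(y))$. Two such involutions with distinct fixed points are conjugate under the hull of their product.

\smallskip
Since $C\oo(e)$ fixes a point of $\Fix(e)$, this set is finite by (b). For $v\in I(C_G(e))$, both $e$ and $ev$ fix $\pi(v)$. So by (a) some $y=ev$ has at least two fixed points. By (b), all the involutions $yv'$ with $v'\in I(C_G(y))$ are conjugate to $yv=e$.

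Suppose that $C\oo(y)$ has no involution. For $q\in\Fix(y)$, the element $y$ inverts a maximal torus fixing $q$, so it centralizes a four-group fixing $q$. By Fact \ref{degenerate}, $C\oo(y)$ fixes $q$. Hence $\Fix(y)$ is finite. By (a) and (b), $C\oo(y)$ has finitely many orbits on $X$. Exactly one of them is generic, so $v$ stabilizes it. By conjugacy of the involutions of $C\oo(y)\gen v$, the involution $v$ fixes a point of this orbit. But its only fixed point $\pi(v)$ is fixed by $C\oo(y)$, a contradiction.

So $C\oo(y)$ has involutions, and it contains $v$ by (b). A torus of $C\oo(y)$ containing $v$ centralizes $e$, so $v\in C\oo(e)$. As $C\oo(e)$ acts trivially on the finite set $\Fix(e)$, that set is a single point. Hence $\Fix(yv')=\{\pi(v')\}\subseteq\Fix(y)$ for all $v'$. By (a), $y$ acts trivially on $X$, and therefore on $G$.
\end{proof}

\section{Large subgroups}

\subsection{Axes}

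Let $\Delta$ be large. An \emph{axis} of $\Delta$ is a subgroup $A\le T$ maximal subject to $C\oo(A)\not\le\Delta$. By the chain condition on centralizers, every subgroup of $T$ with this property lies in an axis. In particular $\Delta<G$ if and only if there is an axis.

One configuration has to be set aside. Let $F\le W$ be a Frobenius group of order $21$ such that $B=C_T(F)$ has corank three. Its seven subgroups of order $3$ are the stabilizers of the seven involutions of $T/B$. Their fixed tori $A_1,\dots,A_7$ have corank two, and each involution of $T/B$ lies in exactly one $A_j/B$. Call $A_j$ \emph{bad} if $C(A_j)\not\le\Delta$. If two of the $A_j$ are not bad, then $F\le W(\Delta)$ and none is bad. So \emph{if one is bad, at least six are}.

\begin{definition}
A large subgroup $\Delta$ is \emph{regular} if no such $F$ has a bad fixed torus.
\end{definition}

Connected overgroups of a regular subgroup are regular. If $\Delta$ is regular and $H\ge T$ is connected, then $(\Delta\cap H)\oo$ is regular in $H$. Factoring out $Z(G)$ affects neither largeness nor regularity, and axes correspond to axes.

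\begin{lemma}\label{toral}
If $V\le T$ is a four-group, then $\Gamma_V$ is regular.
\end{lemma}

\begin{proof}
Every subtorus of corank at most one meets $V$, so $\Gamma_V$ is large. A bad $A_j$ meets $V$ trivially. So if there is one, then $V\cap B=1$, and the involutions of $V$ lie in three different $A_j$, none of them bad. This is impossible.
\end{proof}

\begin{lemma}\label{axis}
Let $A$ be an axis of a large subgroup $\Delta$.
\begin{enumerate}
\item $A$ is cotransitive. If $\Delta$ is regular, then no proper subgroup of $A$ is cotransitive.
\item Suppose that $K=\Delta C(A)$ is a subgroup, and let $N$ be the core of $\Delta$ in $K$. Then $K=NC(A)$, $T\cap N=A$, and $C_K\oo(t)\le\Delta$ for $t\in T\setminus A$. The pair $(K/N,\Delta/N)$ is a Bender pair.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Delta$ is large, $T/A$ has rank at least two. Put $H=C\oo(A)$. For $t\in T\setminus A$ we have $C_H\oo(t)\le\Delta$. By Lemma \ref{quotient}, $H$ and $(\Delta\cap H)\oo$ form a Bender pair modulo $d(A)$, with maximal torus $T/A$. So $A$ is cotransitive by Lemma \ref{bender}, and the rest of (1) is Lemma \ref{nested}.

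In (2), $A$ fixes every coset of $\Delta$ in $K$, so $A\le N$. The Frattini argument gives $K=NC(A)$. The other claims follow by applying Lemma \ref{quotient} to the map $H\to K/N$.
\end{proof}

\begin{theorem}\label{axes}
Let $\Delta$ be regular and $A$ an axis of $\Delta$. Then $\Delta C(A)$ is a subgroup, and $A$ is $W$-invariant.
\end{theorem}

The proof is by induction on $\rk G$ and occupies the rest of this section. We may work under the following hypothesis.

\begin{hypothesis}\label{ind}
$Z(G)=1$, and Theorem \ref{axes} holds for groups of smaller Morley rank.
\end{hypothesis}

For $a\in T^\#$ put $\Delta_a=(\Delta\cap C\oo(a))\oo$. The axes of $\Delta_a$ in $C\oo(a)$ are the axes of $\Delta$ containing $a$.

\begin{lemma}\label{local}
Let $\Delta$ be large, $A$ an axis, and $a\in A$ an involution. Suppose that $\Delta_a$ is regular in $C\oo(a)$, as it is when $\Delta$ is regular.
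\begin{enumerate}
\item $\Delta_aC(A)$ is a subgroup, and $W(C\oo(a))$ normalizes $A$.
\item If $A$ is the only axis containing $a$, then $C\oo(a)=\Delta_aC(A)$.
\item If $A$ has rank one, then it is the only axis containing $a$, and $W_a$ normalizes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the inductive hypothesis. For (2), an axis of $\Delta_aC(A)$ in $C\oo(a)$ would be a proper cotransitive subgroup of $A$, contrary to Lemma \ref{axis}.

For (3), note that $W_A\le W(C\oo(a))$, and that the latter group is normal in $W_a$. By (1), every axis containing $a$ is $W_A$-invariant, and so is every $W_a$-conjugate of $A$. None of these contains $L_A$, so all lie in $A$ by Lemma \ref{split}(2).
\end{proof}

We shall twice be in the following situation. The subgroup $\Delta$ is regular and normalized by $N(T)$, the space $X$ is as in Lemma \ref{fixed}, and $A$ is the only axis containing the involution $a$. Then $\Fix(a)=p^{C(A)}$ by Lemmas \ref{fixed} and \ref{local}. Write $H_a$ for the group induced by $C\oo(a)$ on $\Fix(a)$. By Lemmas \ref{axis} and \ref{bender}, this is the faithful action associated with a Bender pair. The group $H_a$ is a quotient of $C(A)$, and the kernel meets $T$ in $A$.

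\subsection{A normal subgroup}

For $A\le T$ put $\Delta^A=\gen{C\oo(u):u\in\Omega\setminus A}$.

\begin{proposition}\label{normal}
Let $A\ne1$ be cotransitive and $W$-invariant, with $C(A)\not\le\Delta^A$. Then the normal closure of $A$ in $G$ lies in $\Delta^A$, and $G=\Delta^AC(A)$.
\end{proposition}

\begin{proof}
Put $\Delta=\Delta^A$ and $L=L_A$. Then $L$ is $W$-invariant, $N(T)$ normalizes $\Delta$, and $\Delta$ is regular by Lemma \ref{toral}. An axis $A'$ has $\Omega(A')\le A$, so it does not contain $L$. Lemma \ref{split}(2), applied to $A'$, gives $L\ge L_{A'}$ and then $A\le A'$. So $A$ is the only axis, and we are in the situation just described.

Call an involution \emph{axial} if it is conjugate into $A$, and \emph{special} if it is conjugate into $L$. In a maximal torus $T^g$ these are the involutions of $A^g$ and of $L^g$. Axial involutions have infinitely many fixed points on $X$, and the others have exactly one.

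Let $a$ be axial. A non-axial involution $e$ commuting with $a$ has its fixed point in $\Fix(a)$, and $C\oo(e)$ fixes this point. By Lemmas \ref{quotient} and \ref{inner}, $e$ acts on $\Fix(a)$ as an involution of $H_a$.

\smallskip
\emph{Step 1. Suppose that an involution $e\in C(a)$ acts on $\Fix(a)$ as an involution of $H_a$. Then there is a special $v\in C\oo(a)$ such that $\gen{e,v}$ is toral and $ev$ acts trivially on $\Fix(a)$.}

Take a maximal torus of $H_a$ containing the involution induced by $e$. It is centralized by $e$, and it is the image of an $e$-invariant maximal torus $A^g\times L^g$ of $C\oo(a)$. Now $e$ normalizes $L^g$, which maps isomorphically to that torus, so $e$ centralizes $L^g$. Let $v\in L^g$ induce the same permutation as $e$. As $C(L^g)$ is connected, $e$ and $L^g$ lie in a common torus.

\smallskip
\emph{Step 2. If a special involution $z$ commutes with an axial involution $a$, then $\gen{a,z}$ is toral.}

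Apply Step 1 to $z$. The element $zv$ is special or trivial, and it fixes $\Fix(a)$ pointwise. So $z=v\in C\oo(a)$.

\smallskip
\emph{Step 3. Commuting axial involutions $a,y$ have the same fixed points.}

The involution $y$ normalizes a maximal torus of $C\oo(a)$, so it centralizes a special involution $z\in C\oo(a)$. By Step 2, $\gen{y,z}$ is toral, so $yz$ is a non-axial involution. Thus $yz$, and hence $y$, acts on $\Fix(a)$ as an element of $H_a$. Suppose this element is nontrivial. Then Step 1 gives a special $v$ such that $yv$ is a non-axial involution fixing $\Fix(a)$ pointwise, which is absurd. So $\Fix(a)\subseteq\Fix(y)$, and we conclude by symmetry.

\smallskip
Now let $a$ be any axial involution, and $z\in\Omega(L)^\#$. They are not conjugate, so some involution $y$ commutes with both, and $y$ fixes $p$. If $y$ is not axial, then $a$ fixes its only fixed point $p$. If $y$ is axial, then $a$ fixes $p$ by Step 3. Hence all axial involutions act trivially on $X$.

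Thus $X=p^{C(A)}$, and $A$ acts trivially on $X$. Its normal closure lies in the connected component of the kernel, which lies in $\Delta$. The Frattini argument gives $G=\Delta C(A)$.
\end{proof}

\subsection{Axes of rank one}

\begin{proposition}\label{line}
Let $\Delta$ be regular, and $A$ an axis of rank one with involution $a$. Then $W$ fixes $a$.
\end{proposition}

\begin{proof}
Suppose not. Put $L=L_A$ and $V=\Omega(L)$, and let $r=n-1$. The orbits of $W_A$ on $\Omega^\#$ are $\{a\}$, $V^\#$ and $aV^\#$. By Lemma \ref{axis} the trivial subgroup is not cotransitive, so $W$ is intransitive. If $aV^\#$ were a $W$-orbit, then $V$, the set of products of two of its elements, would be invariant, and so would $a$. Hence the $W$-orbits are $V^\#$ and $aV$. By Lemma \ref{local}(3), each $b\in aV$ lies in exactly one $W$-conjugate $A_b$ of $A$, and $W_b$ normalizes $A_b$. By Lemma \ref{reflections}, $W_0$ is transitive on the $2^r$ elements of $aV$.

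\smallskip
\emph{Step 1. $r=2$.}

Suppose that $|W_A|$ is even and $r\ne2$. Then $r=3$, and $W_A$ contains $G_{24}$. By Fact \ref{CE} this must be an irreducible component of $W_0$. So $W_0$ normalizes its fixed torus $A$, a contradiction.

Suppose that $|W_A|$ is odd. A reflection fixing some $b\in aV$ normalizes $A_b$ but does not centralize it. So it inverts $A_b$, centralizes the complement, and acts trivially on $\Omega$. Then it fixes all of $aV$ and inverts every conjugate of $A$, which is impossible. So each reflection $s$ has $C_\Omega(s)=V$ and $h(s)\in V$. It follows that $W_0$ is a 2-group, and that the number of reflections is a positive multiple of $2^r-1$. The components of $W_0$ have type $A_1$ or $B_2$. So there are at most $2(r+1)$ reflections, and for $r=3$ their number cannot be $7$. Hence $r=2$.

\smallskip
\emph{Step 2. $W/(W\cap\{\pm1\})$ is isomorphic to $\mathrm{Alt}_4$ or $\mathrm{Sym}_4$, and $W_A$ embeds in $\mathrm{Sym}_3$.}

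The group $W$ permutes doubly transitively the four lines of $\Qq_2^3$ corresponding to the $A_b$. An element of order $3$ in $W_A$ permutes three of them cyclically. These are not in the plane corresponding to $L$, so they span. Thus any three of the four lines span, and only scalars stabilize all four.

\smallskip
Any axis $A'$ now has rank one, and $\Omega(L_{A'})=[\Omega,W_{A'}]=V$. So no axis meets $V$, and $\Gamma_V\le\Delta$. Replace $\Delta$ by $\Gamma_V$. It is regular, it is normalized by $N(T)$, and it still has $A$ as an axis. So we have the space $X$ and the group $H_a$. Call an involution special if it is conjugate into $V$. Special involutions have one fixed point on $X$, and all others are conjugate to $a$.

\smallskip
\emph{Step 3. $-1\notin W$.}

Otherwise let $u\in N(T)$ be a 2-element inverting $T$. Then $u^2\in\Omega$, and all elements of $uT$ have the same square. The Frattini argument, applied to the Sylow 2-subgroup $T\gen u$ of $C(T)\gen u$, shows that $W$ fixes $u^2$. So $u^2=1$.

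The involution $u$ acts on $H_a$, fixing $p$, inverting the image of $T$, and centralizing the image of $V$. The Weyl group of $H_a$ is induced by $W_A$, so it does not contain $-1$, by Step 2. Hence $u$ centralizes no maximal torus of $H_a$. By Proposition \ref{rankone}, the group $C_{H_a}\oo(u)$ is generated by connected centralizers of involutions of $V$, so it fixes $p$. By Lemma \ref{inner}, $u$ acts as an involution of $H_a$. But such an involution does centralize a maximal torus.

\smallskip
As $W$ contains a reflection, it follows that $W\cong\mathrm{Sym}_4$, with the transpositions as its reflections. Then $W_a\cong\mathrm{Sym}_3$ acts faithfully on $L$, so its reflections centralize $A$. Thus $W_a=W_A$, and $C(a)$ is connected.

\smallskip
\emph{Step 4. $C(z)$ is connected for $z\in V^\#$.}

Let $z,z'$ be special with distinct fixed points, and let $Q$ be the Sylow 2-subgroup of $d(zz')$. By Lemma \ref{blackbox} it suffices to show that $Q=1$. The 2-groups $Q\gen z$ and $Q\gen{z'}$ have fixed points, so $Q$ fixes the fixed points of both $z$ and $z'$. If $Q\ne1$, we may therefore assume after conjugating that $a\in Q$ and $Q\gen z\le N(T)\cap C(a)$.

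Then $Q\gen z$ centralizes $A$. Having two fixed points on $\Fix(a)$, the group $Q$ has trivial image in $H_a$. So it centralizes $T$, and lies in $A$. Now $z$ both inverts and centralizes $Q$, so $Q=\gen a$. Hence $zz'=ax$, where $x$ lies in a uniquely 2-divisible group inverted by $z$, and $z'$ is conjugate to $za$. But $\gen{z,a}$ is toral, since $C(a)$ is connected. So $za$ is not special, a contradiction.

\smallskip
Finally, $W(C(z))=W_z$ has order $8$, so it is generated by reflections, by Lemma \ref{reflections}. But the transpositions in a Sylow 2-subgroup of $\mathrm{Sym}_4$ generate a group of order $4$.
\end{proof}

\subsection{Proof of Theorem \ref{axes}}

We may assume $A\ne1$. By Lemma \ref{axis}, $W$ is intransitive on $\Omega^\#$. We first prove that $\Delta C(A)$ is a subgroup, using a second induction on $\rk\Delta$.

If $A$ has rank one, then $W$ fixes its involution $a$, by Proposition \ref{line}. Every axis $A'=C_T(W_{A'})$ then contains $a$. By Lemma \ref{local}(3), $A$ is $W$-invariant and is the only axis. So $\Delta^A\le\Delta$, and Proposition \ref{normal} gives $G=\Delta C(A)$.

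Suppose now that $A$ contains a four-group $U$. Each reflection centralizes a corank one subtorus, which meets $U$. So $W_0$ normalizes $A$, by Lemma \ref{local}(1). Let $\Delta_0$ be the connected component of
$$\{x\in\Delta:\Delta C(A)x=\Delta C(A)\}.$$
It suffices to treat the case $\Delta_0<\Delta$. Lemma \ref{local}(1) shows that $\Delta_a\le\Delta_0$ for $a\in\Omega(A)^\#$. In particular $\Delta_0$ contains $\Gamma_U(\Delta)$, and so is regular in $\Delta$.

Choose a maximal proper connected subgroup $\Delta_1$ of $\Delta$ containing $\Delta_0$, and an axis $B$ of $\Delta_1$ in $\Delta$. Then $A\cap B=1$. The torus $B$ is cotransitive for $W(\Delta)$, hence for $W$, and so $B\ne1$. By induction $\Delta=\Delta_1C_\Delta(B)$, and $B$ is normalized by $W(\Delta)\ge W_0$. Lemma \ref{disjoint} now shows that $T=A\times B$, with both factors $W$-invariant.

Let $A'$ be any axis of $\Delta$ in $G$. The tori $A$ and $B$ cannot both contain $L_{A'}$, so one of them lies in $A'$, by Lemma \ref{split}(2). By Lemma \ref{axis}(1), $A'$ is $A$ or $B$. If $B$ is not an axis of $\Delta$, then $\Delta^A\le\Delta$, and Proposition \ref{normal} gives $G=\Delta C(A)$.

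Suppose that $B$ is an axis of $\Delta$. For $t\in T\setminus(A\cup B)$ we have $C\oo(t)\le\Delta$, and then $C\oo(t)\le\Delta_1$ by Lemma \ref{axis}(2). There is a four-group in $T$ meeting both $A$ and $B$ trivially. So $\Delta_1$ is regular in $G$, and its axes are $A$ and $B$. By the second induction, $K=\Delta_1C(A)$ is a subgroup. Lemma \ref{local}(2) gives $\Delta^B\le K$, while Lemma \ref{axis}(2) gives $C_K(B)\le\Delta_1$. Hence $C(B)\not\le\Delta^B$. By Proposition \ref{normal}, the normal closure $N$ of $B$ in $G$ is contained in $K$. It is definable, being also the normal closure of $d(B)$. The Frattini argument gives $K=NC_K(B)=N\Delta_1$. Therefore $\Delta C(A)=\Delta K=\Delta N$ is a subgroup.

It remains to prove that $A$ is $W$-invariant. If $\Delta C(A)=G$, this follows from Lemma \ref{axis}(2). Otherwise take a maximal proper connected subgroup $\Delta'\ge\Delta C(A)$, with an axis $A'$. By what we have proved, $G=\Delta'C(A')$. By Lemma \ref{axis}(2), $A'$ and $L_{A'}$ are $W$-invariant, and $W=W(\Delta')W_{A'}$. By induction $W(\Delta')$ normalizes $A$. By Lemma \ref{split}(2), one of $A'$ and $L_{A'}$ lies in $A$. The first possibility would force $A'=A$, by Lemma \ref{axis}(1), whereas $C(A)\le\Delta'$. So $L_{A'}\le A$. As $W_{A'}$ acts trivially on $T/L_{A'}$, it normalizes $A$ too. \qed

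\section{Generation}

Let $E$ be a four-group acting definably on $G$. Take a maximal torus $T_E$ of $C_G(E)$, and choose $T$ to be $E$-invariant and to contain $T_E$. Recall that $T\le\Gamma_E$.

\begin{lemma}\label{action}
Let $\Delta$ be an $E$-invariant regular subgroup containing $\Gamma_E$, and $A$ an axis of $\Delta$. Then $E$ normalizes $A$. With $K$ and $N$ as in Lemma \ref{axis}, $E$ acts on $K/N$ as a toral four-subgroup of $K/N$, and $T=AT_E$. In particular, $\Delta=G$ if $T_E$ has rank at most one.
\end{lemma}

\begin{proof}
Put $L=L_A$, and suppose that $A^e\ne A$ for some $e\in E$. Both axes are $W$-invariant, so Lemma \ref{split}(2) gives $L^e\le A$ and $L\le A^e$. Put $K_1=\Delta C(A^e)$. By Lemma \ref{axis}(2) we have $C_{K_1}(A)\le\Delta$, so $A$ is an axis of $K_1$. Hence $K_2=K_1C(A)$ is a subgroup, and it is $e$-invariant.

Let $P$ be the core of $K_1$ in $K_2$. Then $T\cap P=A$, so $L\le P^e$ and $L\not\le P$. Modulo $P\cap P^e$, the elements $xx^e$ with $x\in P\oo$ form a connected group centralized by $e$. By Lemma \ref{quotient} this group lies in the image of $C\oo(e)\le K_1$. So $(P^e)\oo\le K_1$, and thus $(P^e)\oo\le P$. This is a contradiction, as $L\le(P^e)\oo$.

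So $E$ acts on the Bender pair $(K/N,\Delta/N)$. By Lemmas \ref{quotient} and \ref{inner}, each $e\in E^\#$ acts as an involution of the centerless group $K/N$. These involutions generate a four-group. It is toral because centralizers of involutions in $K/N$ are connected. So $C_{K/N}(E)$ contains a maximal torus of $K/N$. By Lemma \ref{quotient}, $T_E$ maps onto $T/A$.
\end{proof}

\begin{theorem}\label{regular}
The subgroup $\Gamma_E$ is regular.
\end{theorem}

\begin{proof}
Use induction on $\rk G$. We may assume that $Z(G)=1$, that $E$ is faithful, and by Proposition \ref{rankone} that $n\ge2$. Put $\Delta=\Gamma_E$.

\smallskip
\emph{Case 1. $T_E$ has rank at least two.}

For $u\in C_\Omega(E)^\#$, the subgroup $\Delta_u$ is regular in $C\oo(u)$ by induction. Every subtorus of corank at most one contains such an involution $u$, so $\Delta$ is large.

Suppose that $F$, $B$, $A_1,\dots,A_7$ witness a failure of regularity. Then $B$ contains no involution fixed by $E$, since each $\Delta_u$ is regular. So $T_E$ embeds in $T/B$. At least six of the $A_j$ are bad, so two bad ones, say $A_1$ and $A_2$, contain involutions of $T_E$. They are axes, having corank two. Apply Lemma \ref{action} in the centralizers of these involutions. It shows that $E$ normalizes $A_1$ and $A_2$, and centralizes $T/A_1$ and $T/A_2$. So $B=A_1\cap A_2$ is $E$-invariant, hence trivial, and $E$ centralizes $T$. Thus $n=3$, and Lemma \ref{action} applies in the same way to every bad $A_j$.

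In $G\rtimes E$, the group $T\times E$ is a Sylow 2-subgroup of $C_G(T)E$. By the Frattini argument $N_G(T\times E)$ covers $W$. It acts on $\Omega\times E$, trivially modulo $\Omega$, and the elements trivial on $\Omega$ induce a 2-group. So it induces a group of order $21$ on $\Omega\times E$ lifting $F$, which we identify with $F$. Then $\Omega\times E=\Omega\times Y$, where $Y$ is the subgroup fixed by $F$. Let $e\mapsto t_e$ be the projection of $E$ into $\Omega$.

Let $A_j$ be bad and $e\in E^\#$. On the group $K/N$ attached to $A_j$, the element $e$ acts as an involution centralizing $T/A_j$, hence lying in $T/A_j$. The subgroup $F_j$ of order $3$ centralizing $A_j$ is induced by elements of $C(A_j)$, and it moves every involution of $T/A_j$. So $F_j$ moves $e$, and therefore $t_e\notin A_j$. Thus the $t_e$ are three distinct involutions, none of which lies in a bad $A_j$. This is a contradiction.

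\smallskip
\emph{Case 2. $T_E$ has rank at most one.}

By induction and Lemma \ref{action}, $(G,E)$ is critical. It suffices to find a four-group $E'$ of definable automorphisms which commutes both with $E$ and with some toral four-group $U$. Indeed, $\Gamma_{E'}\le\Delta$ by \eqref{replace}. Either $E'$ falls under Case 1, or $(G,E')$ is critical and $\Gamma_U\le\Gamma_{E'}$. In both cases $\Delta$ contains a regular subgroup.

Take an $E$-invariant four-group $U\le\Omega$, an involution $z\in U$ fixed by $E$, and $e\in E^\#$ centralizing $U$. If $e\ne z$, take $E'=\gen{e,z}$. Otherwise $E=\gen{z,f}$ for some $f$. If $C_\Omega(f)$ contains a four-group, take it for $E'$.

In the remaining case $n=2$, and $C_T(f)$ contains a torus $R$ of rank one with $z\in R$. If $f$ were in $G$, it would lie in the connected group $C(R)$, and $E$ would be toral. This is excluded in Case 2, so $f\notin G$. By Lemma \ref{outer} we may assume that $E$ lies in an elementary abelian subgroup of $G\gen f$ of order $8$. That subgroup normalizes a maximal torus $T'$ of $G$. It has a four-subgroup $E'$ centralizing the four-group $\Omega(T')$, as required.
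\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of the Generation Theorem]
Assume (2). A strongly embedded subgroup of $G/N$ contains a Sylow 2-subgroup and the centralizers of its own involutions. So one of its conjugates contains the image of $\Gamma_E$, and (1) holds.

Assume (1), and let $\Delta\ge\Gamma_E$ be maximal among the proper connected $E$-invariant subgroups. It is regular by Theorem \ref{regular}. Let $A$ be an axis. By Theorem \ref{axes} and Lemma \ref{action}, $\Delta C(A)$ is an $E$-invariant connected subgroup, so it is $G$. Let $N$ be the core of $\Delta$. Lemmas \ref{axis}, \ref{bender} and \ref{action} give (2).
\end{proof}

\begin{corollary}\label{simple}
If $G$ is simple and $\Delta<G$ is regular, then $(G,\Delta)$ is a Bender pair.
\end{corollary}

\begin{proof}
Let $A$ be an axis of a maximal proper connected subgroup $\Delta'\ge\Delta$. Then $G=\Delta'C(A)$, and $A$ lies in the core of $\Delta'$, so $A=1$. Thus the trivial subgroup is cotransitive. By Lemma \ref{axis}(1), $\Delta$ has no nontrivial axis.
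\end{proof}

The Simple Case follows by taking $\Delta=\Gamma_E$ and applying Lemmas \ref{bender} and \ref{action}.

\begin{proof}[Proof of the Corollary]
Suppose $\Gamma_E<G$. Then $(G,\Gamma_E)$ is a Bender pair, and Lemma \ref{bender} excludes conditions (1) and (2).

If $n\ge4$, then $|W|$ is odd, by Lemma \ref{split}(3) applied to the trivial subgroup. So $T$ is a Sylow 2-subgroup. Let $R\ge T$ be a maximal divisible abelian torsion subgroup. Then $N(R)/C\oo(R)$ has odd order, and it is nontrivial since it covers $W$. By \cite[Theorem 5]{BC09}, a connected group with this property has nontrivial unipotent torsion. This excludes (3).

Finally, a simple $K^*$-group of odd type with $n\ge2$ and a strongly embedded subgroup is minimal connected simple \cite[\S6]{BC08}. No such group exists \cite[Theorem 1]{BCJ}, which excludes (4).
\end{proof}

\begin{proof}[Proof of the 2-Generated Core Theorem]
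Put $T=S\oo$ and $\Delta=(\Gamma^0_{S,2})\oo$. Let $E_3\le S$ be elementary abelian of order $8$. If $n=1$, then a four-subgroup of $E_3$ would centralize $T$ and so lie in $T$. Hence $n\ge2$.

Suppose $n=2$. Then $\Omega\,C_{E_3}(\Omega)$ has order at least $8$, so we may assume $\Omega\le E_3$. For $u\in\Omega^\#$ write $E_3=\gen u\times U$. An axis of $\Gamma_U(C\oo(u))$ in $C\oo(u)$ would be a subtorus of corank at least two containing $u$, so there is none. Thus $C\oo(u)$ is generated by the groups $C\oo(\gen{u,v})$ with $v\in U^\#$, and it lies in $\Delta$. So $(G,\Delta)$ is a Bender pair, and (1) holds.

Suppose $n\ge3$. Then $\Delta$ contains the connected centralizer of every four-group in $T$. So $\Delta$ is large, and its axes have rank at most one. If it is regular, Corollary \ref{simple} gives (1).

Otherwise some axis $A$ has corank two, so $n=3$. Moreover $W$ contains a Frobenius group of order $21$, which is transitive on $\Omega^\#$. Let $a$ be the involution of $A$. As $W_a$ has no element of order $7$, the subgroup $\Delta_a$ is regular in $C\oo(a)$. By Lemmas \ref{local} and \ref{axis}, $C\oo(a)$ has the quotient described in (2), and $|W_a:W_A|\le2$. By Lemmas \ref{reflections} and \ref{split}(3), $8$ does not divide $|W_A|$. So $16$ does not divide $|W|=7|W_a|$, and $W$ does not contain $G_{24}$. By Lemma \ref{split}(3) again, $|W|$ is odd. Hence $|W|=21$ and $S=T$.
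\end{proof}

\end{document}
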